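\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\scrip}{\mathscr I^+}
\newcommand{\tf}{\widetilde f}
\newcommand{\rem}{\noindent{\bf Remark:\ }}

\begin{document}
\title{Wave equations in the radiation regime:\\ a short proof of polyhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chru\'sciel and Lengard on the hyperboloidal Cauchy problem for semi-linear wave equations and wave maps on $\R^{n,1}$, $n\ge2$. Polyhomogeneous data of any size produce a solution extending to a piece of $\scrip$. Under compatibility conditions, the solution remains polyhomogeneous for as long as a low-order norm remains finite. One argument covers both equations and all dimensions. It rests on a single energy inequality, in which only angular derivatives are commuted with the equation. All other derivatives are recovered by integration along radial light rays, and no weighted Sobolev spaces are needed.
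\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Bondi \emph{et al.}~\cite{BBM}, Sachs~\cite{Sachs} and Penrose~\cite{Penrose}, radiating fields have been described by their expansions along outgoing light rays. Integer powers of $1/r$ do not always suffice. Logarithms are produced by the Einstein constraint equations~\cite{AC}, and half-integer powers by non-linearities in even space dimensions. For a field $f$ on $\R^{n,1}$ one is thus led to \emph{polyhomogeneous} expansions
\begin{equation}\label{phg}
 r^{\frac{n-1}2}f\sim\sum_{i=0}^\infty\sum_{j=0}^{N_i}f_{ij}(t-r,v)\,\frac{\ln^jr}{r^{i\delta}}\;,
 \qquad
 \delta=\begin{cases}1,& n\text{ odd},\\ 1/2,& n\text{ even},\end{cases}
\end{equation}
where $v\in S^{n-1}$. This value of $\delta$ is kept throughout.

Chru\'sciel and Lengard~\cite{CL} showed that such expansions propagate from a hyperboloid, for semi-linear scalar equations and for wave maps. Their main results, Theorems~4.10 and~5.7 of~\cite{CL}, are Theorems~\ref{Tscalar} and~\ref{Twave} below. Our purpose is to prove them, with no additional hypotheses, by a much shorter route.

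The proof in~\cite{CL} passes to first order symmetric hyperbolic systems. It develops embeddings, Moser inequalities and commutator estimates in weighted Sobolev spaces on hyperboloids. Existence theorems are then established for the scalar equation, for wave maps with $n\ge3$, and for wave maps with $n=2$. Each is extended to a class of systems closed under time differentiation, and then iterated.

We regard the equation instead as a $1+1$ dimensional wave equation with values in $H^k(S^{n-1})$. Its source is integrable in $x\approx1/r$, so the energy flux through the outgoing light cones stays bounded as they approach $\scrip$. This flux controls the $H^k$ norm of $r^{(n-1)/2}f$ \emph{on each sphere}. The estimate therefore closes with angular derivatives alone, by the ordinary Moser inequality on the sphere (Proposition~\ref{Penergy}). Once it is known for every $k$, the angular Laplacian is merely a source term, and no further energy estimate is required. Existence and the bounds on the remaining derivatives follow from one elementary lemma on integration along characteristics. The expansion follows by repeated integration.

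The theory has been extended in several directions. Chru\'sciel and \L\k{e}ski~\cite{CLeski} removed the compatibility conditions, building on the existence theory of~\cite{CL}, and Chru\'sciel and Tagne Wafo~\cite{CW} treated quasi-linear equations. Hintz and Vasy~\cite{HV} and Kadar and Kehrberger~\cite{KK} proved polyhomogeneity for quasi-linear problems in regions containing spatial infinity. These works, whose extensions we do not reprove, all propagate weighted Sobolev regularity in non-angular as well as angular directions. That is the step which is avoided here.

Several of our tools come from elsewhere. Combining null fluxes of angular derivatives with transport equations is a familiar method for characteristic initial value problems with regular coefficients. The closest precedents are Luk~\cite[Section~7.1]{Luk} and Cabet, Chru\'sciel and Tagne Wafo~\cite{CCW}; the latter also use Moser inequalities on cross-sections, and exponential weights. Our multiplier contains a version of the $p=1$ multiplier of Dafermos and Rodnianski~\cite{DR}, and our bounded weight is in the spirit of Alinhac~\cite{Alinhac}. From~\cite{CL} we keep the conformal setting, the use of characteristics for pointwise bounds, and the final iteration which produces the expansion (compare Theorem~3.4 and Lemma~4.8 there). No result of these papers is assumed. We quote only the Sobolev and Moser inequalities on the sphere, and local existence for smooth wave equations away from $\scrip$.

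The function spaces and the quoted facts are collected in Appendix~\ref{SA}, which may be read right after Section~\ref{Sconf}, where the coordinates are fixed. Section~\ref{Ssys} contains the proof, for a class of systems. Sections~\ref{Sscalar} and~\ref{Swave} state the two theorems and check that the equations belong to that class. The lemma on characteristics is proved in Appendix~\ref{SB}.

\section{The conformal completion}\label{Sconf}

We use the coordinates of~\cite{CL}. Let $\eta$ be the Minkowski metric. For $r>|t|$ set
\[
 (y^0,\vec y)=\frac{(t,\vec r)}{r^2-t^2}\;,\qquad
 \rho=|\vec y|\;,\qquad v=\frac{\vec y}{\rho}\;,\qquad
 \tau=y^0-\frac12\;,\qquad x=\rho-y^0\;.
\]
Then $\rho=x+\tau+\frac12$. With $\Omega=\rho^2-(y^0)^2=x(1+x+2\tau)$, the metric $\tilde\eta=\Omega^2\eta$ is the Minkowski metric of the coordinates $(y^0,\vec y)$. The surface $\tau=0$ is a unit hyperboloid, and $x=0$ is a part of $\scrip$. For $0<2T<x_0$ we put
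\[
 D_T=\{0\le\tau<T,\ 0<x<x_0-2\tau\}\times S^{n-1}\;,\qquad
 \Sigma=D_T\cap\{\tau=0\}\;.
\]
Thus $D_T$ is the set $\Omega_{x_0,T}$ of~\cite{CL} together with its initial surface. Points are denoted by $z=(x,\tau,v)$, and $w(0)$ stands for $w|_\Sigma$. Solutions are always smooth on their domain of definition, which does not include $x=0$.

The radial null vector fields and their rescalings are
\[
 e_-=\partial_\tau\;,\qquad e_+=\partial_\tau-2\partial_x\;,\qquad X=xe_+\;,\qquad Y=e_-\;,
\]
so that $XY=YX=xe_+e_-$. We write $R=(R_{ij})_{i<j}$ for the rotation fields of $S^{n-1}$, and $\Delta=\sum R_{ij}^2$ for its Laplacian. Finally, let
\[
 \nu=\frac{n-1}2\;,\qquad \sigma=\frac\Omega\rho=\frac1r\;,\qquad
 \tf=\Omega^{-\nu}f\;,\qquad \psi=\sigma^{-\nu}f=\rho^\nu\tf\;.
\]
The functions $\rho$, $\Omega/x$ and $\sigma/x$ are smooth and positive on $\overline{D_T}$, and $\nu\in\delta\N$. In polar coordinates the conformal identity $\Box_{\tilde\eta}\tf=\Omega^{-\nu-2}\Box_\eta f$ becomes
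\begin{equation}\label{conf}
 e_+e_-\psi-\rho^{-2}\Delta\psi=-\nu(\nu-1)\rho^{-2}\psi-\Omega^{-2}\sigma^{-\nu}\Box_\eta f\;.
\end{equation}

\section{A class of semi-linear wave systems}\label{Ssys}

We consider, on $D_T$, systems for an $\R^N$-valued function $\psi$ of the form
\begin{equation}\label{sys}
 e_+e_-\psi-\rho^{-2}\Delta\psi=F(z,J\psi)\;,
\end{equation}
where either
\begin{equation}\label{J}
 J\psi=\psi\qquad\text{or}\qquad J\psi=(\psi,\ X\psi,\ x^{n-2}Y\psi,\ x^\nu R\psi)\;.
\end{equation}
The first choice will serve for the scalar equation and the second for wave maps. The arguments are the same for both. We write $|J\psi|$ for the largest absolute value of a component. Two hypotheses are in force in this section.

\medskip
\noindent(C1) The source is a finite sum of monomials in $J\psi$,
\[
 F(z,J\psi)=x^{\delta-1}\sum_\mu K_\mu(z,\sigma^\nu\psi)\,(J\psi)^\mu\;,
\]
whose coefficients $K_\mu$ are admissible in the sense of Appendix~\ref{SA}.

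\medskip
\noindent(C2) The data satisfy $\psi(0)\in\cA\cap L^\infty$ and $\partial_\tau\psi(0)\in\cA$. If $n=2$, then $\partial_\tau\psi(0)$ is also bounded.

\medskip
Since $\delta\ge1/2$, (C1) and the chain rule give, for derivatives of all orders,
\begin{equation}\label{Fbound}
 X^iY^jR^I\partial_u^\mu F(z,u)=O(x^{-3/4})\;,\qquad\text{uniformly for bounded }u\;.
\end{equation}
By (C2) and points~1 and~4 of Lemma~\ref{Lphg},
\begin{equation}\label{data}
 \psi(0),\ X\psi(0),\ x^{n-2}Y\psi(0)\in\cC^0\;,\qquad
 e_+\psi(0)\in\cC^{-3/4}\;,\qquad e_-\psi(0)\in\cC^{-1/4}\;.
\end{equation}

\subsection{Estimates on the angular derivatives}

A \emph{past set} is a subset of $D_T$ which is a union of compact triangles
\[
 \mathcal T(x_1,\tau_1)=\{x\ge x_1,\ \tau\ge0,\ x+2\tau\le x_1+2\tau_1\}\times S^{n-1}\;.
\]
Such a set contains $\mathcal T(x_1,\tau_1)$ for each of its points $(x_1,\tau_1,v)$, and $D_T$ is an example. The symbol $\|\cdot\|_k$ denotes the norm of $H^k(S^{n-1})$ at fixed $(x,\tau)$.

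\begin{Proposition}\label{Penergy}
Let $\psi$ solve \eqref{sys} on a past set $U$, with $|J\psi|\le M$. For every $k\in\N$ we have, on $U$,
\begin{align}
 \|\psi(x,\tau)-\psi(x,0)\|_k&\le C\tau^{1/2}\;,\label{est0}\\
 \|X\psi(x,\tau)-X\psi(x,0)\|_k+\|Y\psi(x,\tau)-Y\psi(x+2\tau,0)\|_k&\le C\tau^{1/4}\;.\label{est1}
\end{align}
The constant depends on $k$, $M$, the equation and the data, but not on $U$.
\end{Proposition}

\begin{proof}
We omit the index $k$. By \eqref{Fbound}, the Moser inequality \eqref{Moser} and $\nu\ge1/2$,
\begin{equation}\label{FMoser}
 \|F\|\le Cx^{-3/4}\big(1+\|\psi\|+\|X\psi\|+x^{n-2}\|Y\psi\|+x^{1/2}\|R\psi\|\big)\;.
\end{equation}
Set
\begin{align*}
 P&=x\|e_+\psi\|^2+\rho^{-2}\|R\psi\|^2+x^{-3/4}\big(1+\|\psi\|^2\big)\;,\\
 Q&=\|e_-\psi\|^2+x\rho^{-2}\|R\psi\|^2\;.
\end{align*}
Equation~\eqref{sys} and integration by parts on the sphere give
\[
 e_-P+e_+Q=2\langle F,X\psi+Y\psi\rangle
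 +\big(e_-(\rho^{-2})+e_+(x\rho^{-2})\big)\|R\psi\|^2
 +2x^{-3/4}\langle\psi,Y\psi\rangle\;.
\]
The middle term is at most $CP$. By \eqref{FMoser}, the other two are at most
\[
 Cx^{-3/4}\big(1+\|\psi\|^2+x^2\|e_+\psi\|^2\big)+Cx^{-3/4}\big(\|e_-\psi\|^2+x\|R\psi\|^2\big)\;.
\]
Hence $e_-P+e_+Q\le C_0(P+x^{-3/4}Q)$ for some $C_0>0$. The weight
\[
 \omega=\exp\big(C_0(2x^{1/4}-\tau)\big)
\]
lies between two positive constants on $D_T$. It satisfies $e_-\omega=-C_0\omega$ and $e_+\omega\le-C_0x^{-3/4}\omega$, so that
\[
 e_-(\omega P)+e_+(\omega Q)\le0\;.
\]
Integrate this with respect to $dx\,d\tau$ over a triangle $\mathcal T(x_1,\tau_1)\subset U$. The side $x+2\tau=x_1+2\tau_1$ contributes a positive multiple of $\int\omega P$, which we discard. What remains is
\[
 2\int_0^{\tau_1}(\omega Q)(x_1,\tau)\,d\tau\le\int_0^{x_0}\big(\omega(P+Q)\big)(x,0)\,dx\;.
\]
The right-hand side is finite, because $P+Q=O(x^{-3/4})$ on $\Sigma$ by \eqref{data}. Thus $\int_0^{\tau_1}\|\partial_\tau\psi(x_1,\tau)\|^2d\tau\le C$, and \eqref{est0} follows from the Cauchy--Schwarz inequality.

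By \eqref{est0} with $k+2$ in place of $k$, the norms $\|\psi\|$, $\|R\psi\|$ and $\|\Delta\psi\|$ are bounded. Equations~\eqref{sys} and~\eqref{FMoser} now give
\[
 \|e_+e_-\psi\|\le Cx^{-3/4}\big(1+\|X\psi\|+x^{n-2}\|Y\psi\|\big)\;,
\]
and \eqref{est1} follows from \eqref{data} and Lemma~\ref{Lchar}.
\end{proof}

\subsection{Existence of solutions}

\begin{Theorem}\label{Texist}
There is $\tau_+>0$ such that \eqref{sys} has a unique solution on $D_{\tau_+}$ with the given data. The functions $\psi$, $R\psi$, $X\psi$ and $xY\psi$ are bounded there. If $Y\psi(0)$ is bounded, then so is $Y\psi$.
\end{Theorem}

\begin{proof}
By \eqref{data}, $M_0=\sup_\Sigma|J\psi|$ is finite. Apply Proposition~\ref{Penergy} with $M=M_0+1$, and use the Sobolev inequality and $x^{n-2}\le(x+2\tau)^{n-2}$. This gives a constant $C_1$ such that, for a solution on any past set,
\begin{equation}\label{boot}
 |J\psi|\le M_0+1\quad\Longrightarrow\quad|J\psi|\le M_0+C_1\tau^{1/4}\;.
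\end{equation}
Choose $0<\tau_+\le T$ with $C_1\tau_+^{1/4}\le1/2$.

Fix a small $\epsilon>0$, and consider the past sets $U_{\epsilon,t}$ of \eqref{Ueps}. Let $t_*$ be the supremum of those $t\le\tau_+$ for which a solution with $|J\psi|\le M_0+1$ exists on $U_{\epsilon,t}$. Local existence gives $t_*>0$. On $U_{\epsilon,t_*}$ we have $|J\psi|\le M_0+1/2$ by \eqref{boot}. Since $x\ge\epsilon$ there, Proposition~\ref{Penergy} also bounds $\psi$ and all its first derivatives. If $t_*<\tau_+$, the solution would therefore continue beyond $t_*$ with $|J\psi|\le M_0+1$, a contradiction. So $t_*=\tau_+$ for every $\epsilon$.

By uniqueness these solutions define a single solution on $D_{\tau_+}$. The asserted bounds follow from \eqref{data}--\eqref{est1}.
\end{proof}

\subsection{Estimates on the time and radial derivatives}

We now impose the \emph{compatibility conditions}
\begin{equation}\label{compat}
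 \partial_\tau^i\psi(0)\in L^\infty(\Sigma)\qquad\text{for all }i\in\N\;.
\end{equation}
These are conditions on the data, since \eqref{sys} can be written as
\begin{equation}\label{sys2}
 \partial_\tau^2\psi-2\partial_x\partial_\tau\psi=\rho^{-2}\Delta\psi+F(z,J\psi)\;.
\end{equation}

\begin{Proposition}\label{Pconormal}
Let $\psi$ solve \eqref{sys} on $D_T$, with $J\psi$ bounded. If \eqref{compat} holds, then $\psi\in\cC^0(D_T)$.
\end{Proposition}

\begin{proof}
We first check that $\psi_i=\partial_\tau^i\psi(0)$ lies in $\cA\cap\cC^0$ for all $i$. By \eqref{compat} and point~4 of Lemma~\ref{Lphg}, it is enough to show that $\psi_i\in x^{-1}\cA$. For $i=0,1$ this follows from (C2). Suppose that $\psi_0,\dots,\psi_{i+1}\in\cA\cap\cC^0$, and apply $\partial_\tau^i$ to \eqref{sys2} at $\tau=0$. The $\tau$- and $f$-derivatives of the $K_\mu$ are admissible, so points~1 and~2 of the lemma give $\psi_{i+2}\in x^{-1}\cA$, as required. In particular all the functions $X^iY^j\psi(0)$ belong to $\cC^0(\Sigma)$.

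Next we prove by induction on $m\ge1$ that
\begin{equation}\label{ind}
 \sup_{D_T}\|X^iY^j\psi\|_k<\infty\qquad\text{for all }i+j\le m\text{ and all }k\;.
\end{equation}
Proposition~\ref{Penergy} gives this for $m=1$. Assume \eqref{ind}, and let $W=X^iY^j\psi$ with $i+j=m$. Since $X$ and $Y$ commute with $xe_+e_-=XY$,
\[
 e_+e_-W=x^{-1}X^iY^j\big(x\rho^{-2}\Delta\psi+xF(z,J\psi)\big)\;.
\]
Expand the right-hand side, using $Xx=-2x$ and $Yx=0$. The result is $\partial_uF(z,J\psi)\cdot JW$, plus terms in which each occurrence of $\psi$ carries at most $m$ of the derivatives $X,Y$. By \eqref{Fbound}, \eqref{ind} and the Sobolev inequality, these terms and the coefficient $\partial_uF(z,J\psi)$ are $O(x^{-3/4})$, together with all their angular derivatives. Moreover \eqref{ind} bounds $\|W\|_k$ and $\|RW\|_k$. Hence
\[
 \|e_+e_-W\|_k\le Cx^{-3/4}\big(1+\|XW\|_k+x^{n-2}\|YW\|_k\big)\;.
\]
The norms $\|XW\|_k$ and $\|YW\|_k$ are bounded on $\Sigma$, so by Lemma~\ref{Lchar} they are bounded on $D_T$. This is \eqref{ind} for $m+1$. The Sobolev inequality completes the proof.
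\end{proof}

\subsection{Polyhomogeneous solutions}

\begin{Theorem}\label{Tphg}
Under the hypotheses of Proposition~\ref{Pconormal} we have $\psi\in\cA(D_T)$.
\end{Theorem}

\begin{proof}
We know that $\psi\in\cC^0\subset\cA_0$. Suppose that $\psi\in\cA_a$ for some $a\ge0$. By \eqref{sys2}, (C1) and points~1 and~2 of Lemma~\ref{Lphg},
\[
 \partial_x\partial_\tau\psi=x^{\delta-1}g\;,\qquad
 g=\tfrac12x^{1-\delta}\big(\partial_\tau^2\psi-\rho^{-2}\Delta\psi-F\big)\in\cA_a\;.
\]
By point~3 of that lemma, $w=\int_0^xs^{\delta-1}g(s,\tau,v)\,ds$ lies in $\cA_{a+\delta}\cap\cC^0$. The difference $\partial_\tau\psi-w$ is independent of $x$ and belongs to $\cC^0$, so it is a smooth function on $[0,T]\times S^{n-1}$. Thus $\partial_\tau\psi\in\cA_{a+\delta}$, and point~3 gives
\[
 \psi=\psi(0)+\int_0^\tau\partial_\tau\psi(x,s,v)\,ds\in\cA_{a+\delta}\;.
\]
By induction, $\psi\in\cA_a$ for all $a$.
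\end{proof}

\section{Semi-linear scalar wave equations}\label{Sscalar}

Consider the equation
\begin{equation}\label{scalar}
 \Box_\eta f=H(z,f)
\end{equation}
on $\R^{n,1}$, $n\ge2$. We assume that $H$ is admissible on the sets $D_T$ under consideration, and that
\begin{equation}\label{ell}
 \partial_f^iH(\cdot,0)=0\quad\text{for }i<\ell\;,\qquad\text{where}\quad
 \ell\ge\begin{cases}4,&n=2,\\3,&n=3,\\2,&n\ge4.\end{cases}
\end{equation}

\begin{Theorem}\label{Tscalar}
Let the initial data for \eqref{scalar} satisfy $\tf(0),\,\partial_\tau\tf(0)\in(\cA\cap L^\infty)(\Sigma)$.
\begin{enumerate}
\item For some $\tau_+>0$ the solution exists on $D_{\tau_+}$, and $\tf$ is bounded there.
\item Suppose in addition that, for some $\lambda<1$,
\begin{equation}\label{compatscalar}
 \partial_x\partial_\tau^i\tf(0)\in\cC^{-\lambda}(\Sigma)\qquad\text{for all }i\in\N\;.
\end{equation}
Then $\tf\in\cA(D_{\tau_*})$ whenever the solution exists on $D_{\tau_*}$ with $\tf$ bounded.
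\end{enumerate}
\end{Theorem}

\rem Our assumptions on $H$ are among those which define ``$\delta$-polyhomogeneous with a uniform zero of order $\ell$'' in~\cite[Section~4.3]{CL}. The boundedness of $H$ required there is not needed.

\begin{proof}
By Taylor's formula \eqref{Taylor}, $H=f^\ell K(z,f)$ with $K$ admissible. The last term of \eqref{conf} is therefore
\[
 -\Omega^{-2}\sigma^{(\ell-1)\nu}K(z,\sigma^\nu\psi)\,\psi^\ell\;.
\]
The factor $\Omega^{-2}\sigma^{(\ell-1)\nu}$ is a smooth multiple of $x^{(\ell-1)\nu-2}$. This exponent is an integer multiple of $\delta$, and exceeds $-1$ by \eqref{ell}. It thus belongs to $\delta-1+\delta\N$. So does the exponent $0$ of the linear term in \eqref{conf}. Hence (C1) holds with $J\psi=\psi$.

Condition (C2) holds because $\psi=\rho^\nu\tf$, and point~1 follows from Theorem~\ref{Texist}. Integration of \eqref{compatscalar} in $x$ gives \eqref{compat}, and point~2 follows from Theorem~\ref{Tphg} with $T=\tau_*$.
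\end{proof}

\section{Wave maps}\label{Swave}

Let $f$ be a wave map from $\R^{n,1}$, $n\ge2$, to a smooth Riemannian manifold of dimension $N$. In normal coordinates centred at the limit of $f$ at $\scrip$, the equation is
\begin{equation}\label{wm}
 \Box_\eta f^a+\Gamma^a_{bc}(f)\,\eta^{-1}(df^b,df^c)=0\;,\qquad\Gamma^a_{bc}(0)=0\;.
\end{equation}
As in~\cite{CL}, we treat \eqref{wm} as a system for an $\R^N$-valued function.\footnote{If the chart is not all of $\R^N$, the maps considered take values in a compact subset of it, and we cut off $\Gamma$ outside a neighbourhood of that subset. For the existence statement the cut-off is chosen from the data. By \eqref{est0} it has no effect for small $\tau$.} Written out, the bounds used in~\cite[Theorem~5.7]{CL} are
\begin{equation}\label{wmbound}
 \begin{aligned}
 \tf,\ x\partial_x\tf,\ \partial_\tau\tf,\ R\tf&\in L^\infty\qquad\text{if }n=2\;,\\
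 \tf,\ x\partial_x\tf,\ x\partial_\tau\tf,\ xR\tf&\in L^\infty\qquad\text{if }n\ge3\;.
 \end{aligned}
\end{equation}

\begin{Theorem}\label{Twave}
Let the initial data for \eqref{wm} satisfy $\tf(0)\in(\cA\cap L^\infty)(\Sigma)$ and $\partial_\tau\tf(0)\in\cA(\Sigma)$, with $\partial_\tau\tf(0)$ bounded if $n=2$.
\begin{enumerate}
\item For some $\tau_+>0$ the solution exists on $D_{\tau_+}$ and satisfies \eqref{wmbound} there.
\item Suppose in addition that $\partial_\tau^i\tf(0)\in L^\infty(\Sigma)$ for all $i\in\N$. Then $\tf\in\cA(D_{\tau_*})$ whenever the solution exists on $D_{\tau_*}$ and satisfies \eqref{wmbound} there.
\end{enumerate}
\end{Theorem}

\begin{proof}
By the symmetry of $\Gamma^a_{bc}$, the last term of \eqref{conf} equals
\[
 \sigma^{-\nu}\Gamma^a_{bc}(f)\big(\rho^{-2}Rf^b\cdot Rf^c-e_+f^b\,e_-f^c\big)\;.
\]
Write $\Gamma^a_{bc}(f)=\Gamma^a_{bcd}(f)f^d$ with smooth $\Gamma^a_{bcd}$. The functions $\alpha=\nu X(\ln\sigma)$ and $\beta=\nu Y(\ln\sigma)$ are smooth on $\overline{D_T}$. Substituting $f=\sigma^\nu\psi$, we obtain
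\[
 \Big(\frac\sigma x\Big)^{n-1}\Gamma^a_{bcd}(\sigma^\nu\psi)\,\psi^d
 \Big\{\rho^{-2}(x^\nu R\psi^b)\cdot(x^\nu R\psi^c)
 -(X\psi^b+\alpha\psi^b)\,x^{n-2}(Y\psi^c+\beta\psi^c)\Big\}\;.
\]
Since $x^{1-\delta}\in\cA$, condition (C1) holds with the second choice of $J$ in \eqref{J}.

The hypotheses on the data and the bounds \eqref{wmbound} are unchanged when $\tf$ is replaced by $\psi=\rho^\nu\tf$. Point~1 thus follows from Theorem~\ref{Texist}. In every dimension \eqref{wmbound} implies that $J\psi$ is bounded, because $n-2\ge1$ and $\nu\ge1$ when $n\ge3$. Point~2 thus follows from Theorem~\ref{Tphg} with $T=\tau_*$.
\end{proof}

\appendix

\section{Function spaces, inequalities, local existence}\label{SA}

\subsection{Polyhomogeneous functions}

Our convention is $0\in\N$. For $b\in\R$, let $\cC^b$ be the space of smooth functions $w$ on $D_T$ such that
\[
 (x\partial_x)^i\partial_\tau^jR^Iw=O(x^b)\qquad\text{for all }i,j,I\;,
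\]
where $R^I$ is any product of rotation fields. Since $X=xY-2x\partial_x$, one may equivalently use the derivatives $X^iY^jR^I$. Let $\cE$ be the space of finite sums of terms
\[
 c_{ij}(\tau,v)\,x^{i\delta}\ln^jx\;,\qquad i,j\in\N\;,\quad c_{ij}\in C^\infty([0,T]\times S^{n-1})\;.
\]
For $0\le a\le\infty$ put
\[
 \cA_a=\bigcap_{b<a}(\cE+\cC^b)\;,\qquad\cA=\cA_\infty\;.
\]
The elements of $\cA$ are the \emph{polyhomogeneous} functions. The same definitions, with $\tau$ omitted, apply on $\Sigma$. Restriction to $\Sigma$ and $\tau$-independent extension preserve these spaces.

In~\cite{CL}, $\cC^b$ and $\cA$ are denoted by $\cC^b_\infty$ and $\cA^\delta_\infty$. The coefficients $c_{ij}$ are allowed there to depend smoothly on $x$, which by Taylor's formula gives the same space $\cA$.

A smooth function $K(z,f)$ on $D_T\times\R^N$ is \emph{admissible} if, for every multi-index $\mu$,
\begin{itemize}
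\item $\partial_f^\mu K(\cdot,0)\in\cA$;
\item $\partial_f^\mu K(\cdot,f)\in\cC^{-\epsilon}$ for every $\epsilon>0$, with bounds which are uniform for bounded $f$.
\end{itemize}
Admissibility is preserved by $\partial_\tau$, by $\partial_f$, and by multiplication by elements of $\cA$. In Taylor's formula
\begin{equation}\label{Taylor}
 K(z,f)=\sum_{|\mu|<m}\frac{f^\mu}{\mu!}\,\partial_f^\mu K(z,0)
 +\sum_{|\mu|=m}\frac{mf^\mu}{\mu!}\int_0^1(1-s)^{m-1}(\partial_f^\mu K)(z,sf)\,ds\;,
\end{equation}
the integrals are again admissible, as one sees by differentiating under the integral sign.

\begin{Lemma}\label{Lphg}
Let $0\le a\le\infty$.
\begin{enumerate}
\item $\cA_a$ is an algebra, invariant under $x\partial_x$, $\partial_\tau$ and $R$. It contains $C^\infty(\overline{D_T})$, and it is contained in $\cC^{-\epsilon}$ for every $\epsilon>0$.
\item If $K$ is admissible and $\psi\in\cA_a\cap\cC^0$, then $K(z,\sigma^\nu\psi)\in\cA_a$.
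\item If $g\in\cA_a$, then
\[
 \int_0^\tau g(x,s,v)\,ds\in\cA_a\;,\qquad
 \int_0^xs^{\delta-1}g(s,\tau,v)\,ds\in\cA_{a+\delta}\cap\cC^0\;.
\]
\item If $w\in x^{-1}\cA(\Sigma)$ is bounded, then $w\in\cA\cap\cC^0$ and $\partial_xw\in\cC^{-3/4}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The three derivations preserve $\cE$ and $\cC^b$. The inclusions follow from Taylor's formula in $x$ and from $\cE\subset\cC^{-\epsilon}$. If $w_i=p_i+r_i\in\cA_a$, with $p_i\in\cE$ and $r_i\in\cC^b$, then $w_1w_2-p_1p_2=p_1r_2+r_1w_2\in\cC^{b-\epsilon}$ for every $\epsilon>0$.

2. Insert $f=\sigma^\nu\psi\in\cA_a\cap\cC^\nu$ in \eqref{Taylor}. The first sum lies in $\cA_a$ by point~1. The second lies in $\cC^{m\nu-\epsilon}$ by the chain rule, and $m$ is arbitrary.

3. Both integrals map $\cE$ into itself; for the second, integrate by parts to lower the power of the logarithm. The first integral preserves $\cC^b$. The second equals $x^\delta\int_0^1s^{\delta-1}g(sx,\tau,v)\,ds$, so it maps $\cC^b$ into $\cC^{b+\delta}$ for $b>-\delta$. The choice $b=-\delta/2$ gives membership in $\cC^0$.

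4. For any $b\ge1/4$, the function $w$ is, modulo $\cC^b$, a finite sum of terms $c_{ij}(v)x^{i\delta}\ln^jx$ with $i\ge-1/\delta$. The monomials with $i<0$, or with $i=0<j$, are unbounded and have distinct growth rates, so their coefficients vanish. Hence $w\in\cA$ and, since $\delta\ge1/2$, also $w-c_{00}\in\cC^{1/4}$.
\end{proof}

\subsection{Standard facts}

On $S^{n-1}$ we use the scalar products $\langle w,w'\rangle_k=\int\big((1-\Delta)^kw\big)\cdot w'$, $k\in\N$, with norms $\|\cdot\|_k$. The rotation fields commute with $\Delta$, so they are skew-symmetric for each of these products. The Sobolev inequality gives $\|w\|_{L^\infty}\le C\|w\|_k$ for $k>(n-1)/2$.

The Moser inequality~\cite[Chapter~13, Section~3]{Taylor} is used in the following form. Let $G(v,u)$ be smooth, with all its derivatives of order at most $k$ bounded by $B$ for $|u|\le M$. Then
\begin{equation}\label{Moser}
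 \|G(\cdot,u(\cdot))\|_k\le C(k,M)\,B\,(1+\|u\|_k)\qquad\text{whenever }\|u\|_{L^\infty}\le M\;.
\end{equation}

Finally, for $0<2\epsilon<x_0-2T$ and $0<t\le T$ let
\begin{equation}\label{Ueps}
 U_{\epsilon,t}=\{0\le\tau<t,\ \epsilon\le x\le x_0-\epsilon-2\tau\}\times S^{n-1}\;.
\end{equation}
This is a truncated domain of dependence of a compact part of $\Sigma$, and it stays away from $\scrip$. Consider a system $e_+e_-\psi-\rho^{-2}\Delta\psi=G(z,\psi,d\psi)$, with $G$ smooth for $z\in D_T$ and with smooth data on $\Sigma$. The classical local theory~\cite[Chapter~16]{Taylor}, together with finite speed of propagation, gives the following. A smooth solution exists on $U_{\epsilon,t}$ for some $t>0$, and solutions on such sets are unique. If $t<T$, and if $\psi$ and $d\psi$ are bounded on $U_{\epsilon,t}$, then the solution extends smoothly to $U_{\epsilon,t'}$ for some $t'>t$.

\section{Integration along characteristics}\label{SB}

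\begin{Lemma}\label{Lchar}
Let $W$ be smooth on a past set $U$. Suppose that $\|XW\|_k+x^{n-2}\|YW\|_k\le B$ on $U\cap\Sigma$, and that
\begin{equation}\label{charhyp}
 \|e_+e_-W\|_k\le Bx^{-3/4}\big(1+\|XW\|_k+x^{n-2}\|YW\|_k\big)\qquad\text{on }U\;.
\end{equation}
Then, with a constant depending only on $B$, $n$ and $x_0$,
\[
 d(x,\tau):=\|XW(x,\tau)-XW(x,0)\|_k+\|YW(x,\tau)-YW(x+2\tau,0)\|_k\le C\tau^{1/4}\;.
\]
\end{Lemma}

\begin{proof}
We may assume that $U$ is a single compact triangle. For $\Lambda\ge1$ the number
\[
 m=\sup_Ue^{-\Lambda\tau}x^{3/4}\|e_+e_-W\|_k
\]
is then finite. We have $e_-(XW)=xe_+e_-W$ and $e_+(YW)=e_+e_-W$. Integration along the two characteristics through $(x,\tau)$ gives
\begin{align*}
 d(x,\tau)&\le\int_0^\tau\Big(x\|e_+e_-W(x,s)\|_k+\|e_+e_-W(x+2\tau-2s,s)\|_k\Big)\,ds\\
 &\le Cm\int_0^\tau e^{\Lambda s}(\tau-s)^{-3/4}\,ds
 \;\le\;Cm\,e^{\Lambda\tau}\min\big(\Lambda^{-1/4},\tau^{1/4}\big)\;,
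\end{align*}
with constants independent of $\Lambda$. Since $x^{n-2}\le(x+2\tau)^{n-2}$, the bracket in \eqref{charhyp} is at most $1+2B+Cd$. It follows that $m\le C+C\Lambda^{-1/4}m$. Fix $\Lambda$ so that $C\Lambda^{-1/4}\le1/2$. Then $m\le2C$, and the estimate for $d$ yields the claim.
\end{proof}

\end{document}
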